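# Beyond the multipreference closure: optimal impact bounds and the complexity of c-inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Skeptical c-inference draws the conclusions that hold in all c-representations of a conditional knowledge base. A c-representation assigns an integer impact to each default, and it has been an open problem how large these impacts must be allowed to be. For $n$ defaults, the best known lower bound was $2^{n-1}$. We relate the problem to the multipreference closure (MP-closure), which compares the sets of violated defaults rank by rank, by inclusion. Impacts up to $2^{n-1}$ refute every conditional outside the MP-closure. When no default is exceptional, c-inference is an intersection of MP-closures, and impacts up to $n$ suffice. In general, however, the optimal bound is $n^{n/2}2^{-O(n)}$. One exceptional default already forces this growth, and the bound $2^{n-1}$ fails for $n=34$. We also prove that c-inference is $\Pi^p_2$-complete, even for Horn knowledge bases with one exceptional default, and that it is $\Pi^p_3$-complete over componentwise minimal c-representations.

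**Keywords:** Nonmonotonic reasoning; Multipreference closure; c-representations; Threshold functions; Computational complexity

## 1. Introduction

The postulates of Kraus, Lehmann and Magidor [18] are the usual starting point for reasoning from a conditional knowledge base. They are too weak to be used alone, and have been strengthened by the rational closure [20], or System Z [22]. The rational closure, in turn, prevents an exceptional subclass from inheriting any typical property of its superclass. Several later constructions, starting with the lexicographic closure [19], repair this defect by considering the violated defaults one by one.

Kern-Isberner's *c-representations* [14] do so numerically. Each default receives a non-negative integer *impact*, and the rank of a world is the sum of the impacts of the defaults it violates. *Skeptical c-inference* [2] accepts a conditional when all c-representations do. It supports inheritance and satisfies syntax splitting [15].

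There are infinitely many c-representations, and implementations by finite domain constraints or by SAT solving need a bound on the impacts [2, 5]. Beierle and Kutsch [4] call a bound *sufficient* if imposing it does not change the inference relation. Komo and Beierle [16] proved that a bound valid for all knowledge bases with $n$ defaults must be at least $2^{n-1}$, and left the determination of a sufficient bound open. Their value is the natural candidate, since it lets each default outweigh all the preceding ones together. To our knowledge, the exact complexity of c-inference has also remained undetermined.

In this paper we settle both questions. We also relate them to the idea behind the *MP-closure* of Giordano and Gliozzi [11]: stratify the defaults by their rank in the rational closure and, within a rank, compare the *sets* of violated defaults rather than their number. This ordering solves the problem for knowledge bases with a single rank. It also shows where large impacts can come from: the query must belong to the MP-closure, and a refuting c-representation must overturn the priority between two ranks. We show that overturning this priority for one default is enough to express a threshold function. Our results are the following.

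- If all defaults have rank $0$, c-inference is the intersection of the MP-closures of the classically equivalent subbases, and $n$ is a sufficient bound (Theorem 1).
- The least bound $\beta(n)$ that is sufficient for all knowledge bases with $n$ defaults satisfies $\log_2\beta(n)=\frac n2\log_2 n-O(n)$. The lower bound needs only one default of positive rank. Moreover, $\beta(34)>6\cdot 2^{33}$ (Theorem 2).
- Skeptical c-inference is $\Pi^p_2$-complete. In the Horn case, it is coNP-complete when all defaults have rank $0$, and $\Pi^p_2$-complete when one has positive rank (Theorem 3).
- Skeptical inference over the componentwise minimal c-representations is $\Pi^p_3$-complete (Theorem 4).

Section 2 recalls the MP-closure and c-representations, and Section 3 determines what the former tells us about the latter. Section 4 establishes the optimal bound, and Section 5 the complexity results. Section 6 discusses related work, including the argument of Håstad [13] that we adapt in Section 4. Section 7 concludes.

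## 2. The MP-closure and c-representations

We use a propositional language with finitely many atoms. A *world* is a truth assignment. A *knowledge base* $K$ is a finite set of $n\ge1$ conditionals $A\mathrel{|\!\sim}B$, called *defaults*. A world *verifies* $A\mathrel{|\!\sim}B$ if it satisfies $A\wedge B$, and *violates* it if it satisfies $A\wedge\neg B$. We write $V(w)$ for the set of defaults of $K$ violated by $w$. For $D\subseteq K$, we write $\tilde D$ for the conjunction of the corresponding material implications.

**Definition 1 (Rank of a default [20, 22]).** A default is *tolerated* by $D$ if it is verified by some model of $\tilde D$. For $j\geq 0$, let $K_j$ be the set of those defaults of $K\setminus(K_0\cup\dots\cup K_{j-1})$ that are tolerated by this set. The members of $K_j$ have *rank* $j$. We call $K$ *consistent* if every default has a rank. The *order* of $K$ is the number of non-empty sets $K_j$.

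These are the ranks of the rational closure. All knowledge bases are assumed to be consistent. A default is *exceptional* if its rank is positive, and $K$ is *flat* if it has no exceptional default. We let $V_j(w)=V(w)\cap K_j$.

**Definition 2 (MP-closure [11]).** Let $w'<w$ if there is a $j$ such that $V_j(w')\subsetneq V_j(w)$ and $V_i(w')=V_i(w)$ for all $i>j$. The *MP-closure* $MP(K)$ contains $A\mathrel{|\!\sim}B$ if all $<$-minimal models of $A$ satisfy $B$.

This is the semantic form of the definition in [11]. It coincides with System W [12, 17].

An *impact vector* is a function $\eta:K\to\mathbb N=\{0,1,\dots\}$. For any vector $\eta$ and any set $S$ of indices, $\eta(S)$ denotes the sum of the entries indexed by $S$. We let
$$\kappa_\eta(w)=\eta(V(w)),\qquad \kappa_\eta(F)=\min\{\kappa_\eta(w): w\models F\},$$
with $\min\emptyset=\infty$. We say that $\eta$ *accepts* $A\mathrel{|\!\sim}B$ if $A$ is unsatisfiable or $\kappa_\eta(A\wedge B)<\kappa_\eta(A\wedge\neg B)$. Otherwise $\eta$ *refutes* it. Thus $\eta$ refutes $A\mathrel{|\!\sim}B$ exactly when some model of $A$ with least $\kappa_\eta$ falsifies $B$.

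**Definition 3 (c-representations and c-inference [2, 14]).** An impact vector is a *c-representation* of $K$ if it accepts every default of $K$. We denote by $C(K)$ the set of conditionals accepted by all c-representations of $K$. We denote by $C^u(K)$ the set of those accepted by all c-representations with impacts at most $u$.

**Definition 4 (Sufficient and regular bounds [4]).** A number $u$ is *sufficient* for $K$ if $C^u(K)=C(K)$. It is *regular* for $K$ if every c-representation induces the same total preorder on worlds as some c-representation with impacts at most $u$. We let $\beta(n)$ be the least integer that is sufficient for all knowledge bases with $n$ defaults.

Acceptance depends only on the preorder, so a regular bound is sufficient.

**Example 1.** Let $K$ consist of the defaults:

> 1. $\mathit{Bird}\mathrel{|\!\sim}\mathit{Flies}$
> 2. $\mathit{Bird}\mathrel{|\!\sim}\mathit{Nests}$
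> 3. $\mathit{Penguin}\mathrel{|\!\sim}\mathit{Bird}\wedge\neg\mathit{Flies}$

Defaults 1 and 2 have rank $0$, and default 3 has rank $1$. The c-representations are the vectors with $\eta_1,\eta_2\ge1$ and $\eta_3>\eta_1$. The conditional $\mathit{Penguin}\mathrel{|\!\sim}\mathit{Nests}$ is in both $C(K)$ and $MP(K)$. Now consider
$$\mathit{Penguin}\wedge(\mathit{Flies}\vee\neg\mathit{Nests})\mathrel{|\!\sim}\neg\mathit{Flies}.$$
It belongs to $MP(K)$, since violating defaults 1 and 2 is preferred to violating default 3. However, it is refuted by every c-representation with $\eta_1<\eta_3\le\eta_1+\eta_2$.

In the example, the impact of the exceptional default is bounded from below by the knowledge base and from above by the query. It therefore acts as a threshold, and we will exploit this in Section 4.

## 3. From the MP-closure to c-inference

We first show that conditionals outside the MP-closure are refuted by small impacts. The inclusion $C(K)\subseteq MP(K)$ is due to Komo and Beierle [17], and the next lemma is a quantitative form of their Proposition 2.

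**Lemma 1.** *Let $K$ have $n$ defaults and order $k$, and let $w$ be a world. There is a c-representation $\eta$, with positive impacts at most $\min\{2^{n-1},n^{2k-1}\}$, such that every world $w'$ satisfies $w'<w$ or $\kappa_\eta(w)\le\kappa_\eta(w')$.*

*Proof.* Partition $K$ into the sequence of $2k$ possibly empty blocks
$$V_0(w),\ K_0\setminus V_0(w),\ V_1(w),\ K_1\setminus V_1(w),\ \dots$$
Give each default the impact $1$ plus the sum of the impacts in all earlier blocks. By induction, this impact equals $\prod(1+s)$, where $s$ ranges over the sizes of the earlier blocks. There are at most $2k-1$ such blocks, and their sizes add up to at most $n-1$. The two bounds follow from $1+s\le2^s$ and $1+s\le n$.

A default of rank $j$ is verified by a world that violates only defaults of rank below $j$. Its impact exceeds the sum of the impacts of all those defaults. Hence $\eta$ is a c-representation.

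Suppose that $w'\not<w$. If $V(w')=V(w)$, there is nothing to prove. Otherwise, let $j$ be the highest rank at which the two sets differ. Then $w'$ violates some default in $K_j\setminus V_j(w)$, and its impact exceeds $\eta(V_0(w)\cup\dots\cup V_j(w))$. The two worlds violate the same defaults above rank $j$, so $\kappa_\eta(w)<\kappa_\eta(w')$. $\Box$

**Proposition 1.** *Every conditional outside $MP(K)$ is refuted by a c-representation with positive impacts at most $\min\{2^{n-1},n^{2k-1}\}$.*

*Proof.* If $A\mathrel{|\!\sim}B\notin MP(K)$, some $<$-minimal model $w$ of $A$ falsifies $B$. Apply Lemma 1 to $w$. Then $w$ has least $\kappa_\eta$ among the models of $A$. $\Box$

For flat knowledge bases, the MP-closure gives a complete description of c-inference. Observe that a subset of a flat knowledge base is flat.

**Theorem 1 (Characterization for flat knowledge bases).** *If $K$ is flat and has $n$ defaults, then*
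$$C(K)=\bigcap\{MP(D): D\subseteq K,\ \tilde D\equiv\tilde K\},$$
*and $n$ is sufficient for $K$.*

*Proof.* Let $K_\eta$ be the set of defaults with positive impact under $\eta$. Every default of $K$ is verified by a world with $V(w)=\emptyset$. Hence $\eta$ is a c-representation if and only if $\kappa_\eta(w)>0$ whenever $V(w)\neq\emptyset$. This holds if and only if $\tilde K_\eta\equiv\tilde K$.

Let a c-representation $\eta$ refute $A\mathrel{|\!\sim}B$, and let $w$ be a model of $A$ with least $\kappa_\eta$ that falsifies $B$. No model $w'$ of $A$ has $V(w')\cap K_\eta\subsetneq V(w)\cap K_\eta$, as this would give $\kappa_\eta(w')<\kappa_\eta(w)$. Therefore $A\mathrel{|\!\sim}B\notin MP(K_\eta)$.

Conversely, let $\tilde D\equiv\tilde K$ and $A\mathrel{|\!\sim}B\notin MP(D)$. By Proposition 1 with $k=1$, the conditional is refuted by a vector on $D$ with positive impacts at most $n$. (If $D=\emptyset$, the empty vector refutes it.) Extend this vector by zeros to a vector $\eta$ on $K$. Then $K_\eta=D$, so $\eta$ is a c-representation of $K$, and it still refutes the conditional. This proves the equality and the sufficiency of $n$. $\Box$

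Call $K$ *irredundant* if each of its defaults is the only one violated by some world. In this case $D=K$ is the only subset that occurs in Theorem 1.

**Corollary 1.** *If $K$ is flat and irredundant, then $C(K)=MP(K)$.*

By these results, a counterexample to the bound $2^{n-1}$ needs an exceptional default and a query that belongs to the MP-closure.

## 4. The size of the impacts

In this section we construct such a counterexample, and then prove an upper bound of the same order.

### 4.1. A construction with one exceptional default

Let $m\geq 1$, let $M=\{0,\dots,m-1\}$, and let $\mathcal F$ be a non-empty family of subsets of $M$. A *majority weighting* for $\mathcal F$ is a vector $\lambda\in\mathbb N^M$ such that $\lambda(S)>\lambda(M\setminus S)$ for all $S\in\mathcal F$. It is *positive* if it has no zero entry.

We use atoms $p_i$ ($i\in M$), $q$ and $c$. For $S\subseteq M$, let
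$$\pi_S=\bigwedge_{i\in S}\neg p_i\wedge\bigwedge_{i\in M\setminus S}p_i,\qquad\text{and let}\qquad \Pi=\bigvee_{S\in\mathcal F}\pi_S .$$

**Definition 5 (The knowledge base $K_{\mathcal F}$).** $K_{\mathcal F}$ consists of the $m+2$ defaults
$$d_i:\ \top\mathrel{|\!\sim}p_i\quad(i\in M),\qquad d_s:\ \top\mathrel{|\!\sim}q,\qquad d_z:\ G\mathrel{|\!\sim}c,$$
where
$$G=(c\wedge q\wedge\pi_M)\vee(\neg c\wedge q\wedge\Pi)\vee(\neg c\wedge\neg q\wedge\pi_\emptyset).$$
The query $Q_{\mathcal F}$ is $A\mathrel{|\!\sim}c$, where
$$A=(\neg c\wedge\neg q\wedge\pi_\emptyset)\vee(c\wedge\neg q\wedge\Pi).$$

The world that makes all atoms true violates no default, and it verifies $d_s$ and all the $d_i$. These defaults therefore have rank $0$. The only world verifying $d_z$ violates all the $d_i$, so $d_z$ has rank $1$. The unique model of $A\wedge\neg c$ violates $d_z$, whereas the models of $A\wedge c$ do not. Hence $Q_{\mathcal F}\in MP(K_{\mathcal F})$.

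**Proposition 2.** *If $\mathcal F$ has a positive majority weighting, then $Q_{\mathcal F}\notin C(K_{\mathcal F})$. In every c-representation refuting $Q_{\mathcal F}$, the impacts of the $d_i$ form a majority weighting $\lambda$ for $\mathcal F$, and some impact exceeds $\lambda(M)/2$.*

*Proof.* Write $\lambda_i$, $\eta_s$ and $\eta_z$ for the impacts of $d_i$, $d_s$ and $d_z$. The world in which $p_i$ is the only false atom violates only $d_i$, and similarly for $q$ and $d_s$. So these defaults are accepted if and only if all $\lambda_i$ and $\eta_s$ are positive.

The world verifying $d_z$ has rank $\lambda(M)$. The worlds violating $d_z$ have ranks $\eta_z+\lambda(S)$, for $S\in\mathcal F$, and $\eta_z+\eta_s$. So $d_z$ is accepted if and only if
$$\lambda(M\setminus S)<\eta_z\ \text{ for all }S\in\mathcal F,\qquad\text{and}\qquad\lambda(M)<\eta_z+\eta_s.\tag{1}$$
The model of $A\wedge\neg c$ has rank $\eta_s+\eta_z$. The models of $A\wedge c$ have ranks $\eta_s+\lambda(S)$, for $S\in\mathcal F$. So $Q_{\mathcal F}$ is refuted if and only if
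$$\eta_z\le\lambda(S)\ \text{ for all }S\in\mathcal F.\tag{2}$$
Conditions (1) and (2) imply that $\lambda$ is a majority weighting and that $\max\{\eta_z,\eta_s\}>\lambda(M)/2$. Conversely, given a positive majority weighting $\lambda$, both conditions hold with $\eta_z=\lfloor\lambda(M)/2\rfloor+1$ and $\eta_s=\lambda(M)$. $\Box$

### 4.2. Families that require large weights

A strict priority among the defaults themselves can be realized by doubling, as in Lemma 1. Following Håstad [13], we impose a priority on the Fourier coefficients of the weights instead. Each step can then force a much larger factor.

We identify a natural number with the set of positions of the ones in its binary expansion. This gives a meaning to $|a|$, $a\cap b$, $a\subseteq b$ and the symmetric difference $a\oplus b$. The symbol $<$ keeps its numerical meaning. Let $\chi_a(i)=(-1)^{|a\cap i|}$, so that $\chi_a\chi_b=\chi_{a\oplus b}$. For $\mu\in\mathbb R^M$ and a real function $f$ on $M$, let
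$$\langle f,\mu\rangle=\sum_{i\in M}f(i)\mu_i,\qquad\hat\mu_a=\langle\chi_a,\mu\rangle .$$

The map $\mu\mapsto(\hat\mu_a)_{a\in M}$ is a bijection of $\mathbb R^M$. Indeed, $\chi_a(i)=\sum_{e\subseteq a\cap i}(-2)^{|e|}$, and $e\subseteq a$ implies $e\le a$. So the matrix $(\chi_a(i))_{a,i\in M}$ equals $ZDZ^{\mathsf T}$, where $Z$ is the unitriangular matrix of the inclusion relation on $M$ and $D$ is diagonal with entries $(-2)^{|e|}$.

**Lemma 2.** *There is a set $\mathcal G$ of at most $m^3$ functions $f:M\to\{-1,1\}$ with the following properties.*

*(i) Some $\mu\in\mathbb R^M$ satisfies $\langle f,\mu\rangle>0$ for all $f\in\mathcal G$.*

*(ii) If $\langle f,\mu\rangle\ge1$ for all $f\in\mathcal G$, then, for all $0\le b<a<m$,*
$$\hat\mu_a\ \ge\ (2^{|a|-1}-1)\,\hat\mu_b+2^{|a|-1}.\tag{3}$$

*Proof.* Fix $b<a$ in $M$, and let $j=|a|$. Let $t$ be the highest position at which $a$ and $b$ differ, so that $t\in a\setminus b$. Put $e_1=a\oplus b$, and let $e_2,\dots,e_j$ be the numbers $2^r$ with $r\in a\setminus\{t\}$. For $T\subseteq\{1,\dots,j\}$, let
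$$b_T=b\oplus\bigoplus_{r\in T}e_r .$$
Then $b_\emptyset=b$ and $b_{\{1\}}=a$.

We claim that $b_T<a$ for all $T\ne\{1\}$. If $1\in T$, then $b_T$ is obtained from $a$ by deleting at least one position. If $1\notin T$, then $t\notin b_T$, and all positions of $b_T$ above $t$ belong to $a$. The claim holds in both cases. In particular, every $b_T$ is in $M$.

For each $\sigma\in\{-1,1\}^j$ with $\sigma_1=1$, we put into $\mathcal G$ the function
$$f_\sigma=\chi_b\cdot\Big(2\prod_{r=1}^j\frac{1+\sigma_r\chi_{e_r}}2-1\Big)=-\chi_b+2^{1-j}\sum_{T}\Big(\prod_{r\in T}\sigma_r\Big)\chi_{b_T}.\tag{4}$$
The product in the first expression takes values in $\{0,1\}$, so $f_\sigma$ takes values in $\{-1,1\}$. We do this for all pairs $b<a$. Since $2^{|a|}\le a+1\le m$, we obtain at most $m^3$ functions.

For (i), choose $\mu$ with $\hat\mu_a=R^a$ for all $a\in M$. By (4) and the claim, $\langle f_\sigma,\mu\rangle$ is a polynomial in $R$ with leading term $2^{1-j}R^a$. All these finitely many polynomials are positive when $R$ is large.

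For (ii), average the inequalities $\langle f_\sigma,\mu\rangle\ge1$ over $\sigma_2,\dots,\sigma_j$. Only the terms with $T\subseteq\{1\}$ remain, and we get $-\hat\mu_b+2^{1-j}(\hat\mu_b+\hat\mu_a)\ge1$. This is (3). $\Box$

Let
$$h_m=\prod_{a\in M,\ |a|\ge3}\big(2^{|a|-1}-1\big).$$

**Proposition 3.** *For every $m\ge7$, there is a non-empty family $\mathcal F$ of at most $m^3$ subsets of $M$ that has a positive majority weighting, and all of whose majority weightings satisfy $\lambda(M)\ge7h_m$.*

*Proof.* The vectors in Lemma 2(i) form a non-empty open cone. It therefore contains an integer vector $\mu^*$ with no zero entry. Let $\varepsilon_i$ be the sign of $\mu^*_i$, and let $\mathcal F$ consist of the sets
$$S_f=\{i\in M:\varepsilon_if(i)=1\}\qquad(f\in\mathcal G).$$
Given $\lambda\in\mathbb N^M$, put $\mu_i=\varepsilon_i\lambda_i$. Then
$$\lambda(S_f)-\lambda(M\setminus S_f)=\langle f,\mu\rangle .$$
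In particular, the absolute values of the entries of $\mu^*$ form a positive majority weighting.

Let $\lambda$ be any majority weighting. By integrality, $\langle f,\mu\rangle\ge1$ for all $f\in\mathcal G$, so (3) holds. The pair $(a,b)=(2,0)$ gives $\hat\mu_2\ge1$. The pairs $(3,2)$, $(5,3)$ and $(6,5)$ then give $\hat\mu_6\ge7$.

Now list $6$, followed by the members of $M$ with at least three ones in increasing order. Apply (3) to each pair of consecutive entries. For the last entry $a$ we obtain $\hat\mu_a\ge7h_m$. Finally, $\hat\mu_a\le\sum_i|\mu_i|=\lambda(M)$. $\Box$

### 4.3. A matching upper bound

The upper bound follows from the classical determinant argument for threshold functions [21].

**Proposition 4.** *For every knowledge base with $n$ defaults, $\lfloor n^{n/2}\rfloor$ is regular, and hence sufficient.*

*Proof.* Let $\eta$ be a c-representation. Let $P_\eta$ be the polyhedron of the real vectors $\xi\ge0$ that satisfy, for all worlds $w,w'$,
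$$\xi(V(w'))-\xi(V(w))\ \begin{cases}\ge1&\text{if }\kappa_\eta(w)<\kappa_\eta(w'),\\=0&\text{if }\kappa_\eta(w)=\kappa_\eta(w').\end{cases}$$
Every integer point of $P_\eta$ induces the same preorder as $\eta$, and so is a c-representation.

The polyhedron contains $\eta$ and lies in the non-negative orthant, so it has a vertex $\xi$. This vertex is the unique solution of $n$ linear equations whose coefficients and right-hand sides are in $\{-1,0,1\}$. By Cramer's rule, $\xi_d=\delta_d/\delta$, where $\delta\ne0$ and the $\delta_d$ are determinants of $n\times n$ matrices with entries in $\{-1,0,1\}$. By Hadamard's inequality, $|\delta_d|\le n^{n/2}$. As $|\delta|\ge1$, the vector $|\delta|\xi$ is an integer point of $P_\eta$, and its entries are at most $n^{n/2}$. $\Box$

We can now determine the growth of $\beta$.

**Theorem 2 (The optimal bound).** *For all $n\ge9$,*
$$\frac{(n-2)^{(n-2)/2}}{8^{\,n-2}}\ <\ \frac72\,h_{n-2}\ <\ \beta(n)\ \le\ n^{n/2}.$$
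*The lower bound holds already for knowledge bases of size polynomial in $n$ with exactly one exceptional default. In particular, $\log_2\beta(n)=\frac n2\log_2n-O(n)$. The bound $2^{n-1}$ is not sufficient for $n=34$, nor for any sufficiently large $n$.*

*Proof.* The upper bound is Proposition 4. Let $m=n-2$, and take $\mathcal F$ from Proposition 3. Then $K_{\mathcal F}$ has $n$ defaults and size polynomial in $n$. By Proposition 2, $Q_{\mathcal F}\notin C(K_{\mathcal F})$, whereas $Q_{\mathcal F}\in C^u(K_{\mathcal F})$ for every $u\le\frac72h_m$. Hence $\beta(n)>\frac72h_m$.

It remains to estimate $h_m$. For $|a|\geq 3$ we have $2^{|a|-1}-1\ge2^{|a|-2}$, and for $|a|\le 2$ we have $1\ge2^{|a|-2}$. Thus
$$\log_2h_m\ge\sum_{a\in M}|a|-2m .$$
Let $\ell=\lfloor\log_2m\rfloor$. Each position $t<\ell$ belongs to at least $(m-2^t)/2$ members of $M$. Therefore
$$\sum_{a\in M}|a|\ \ge\ \frac{\ell m}2-\frac{2^\ell}2\ \ge\ \frac m2\log_2m-m,$$
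and $h_m\ge m^{m/2}8^{-m}$.

For $m=32$, there are ten numbers in $M$ with three ones, five with four ones, and one with five ones. So $h_{32}=3^{10}\cdot7^5\cdot15=14\,886\,548\,145$, and
$$\beta(34)>\tfrac72h_{32}>5.2\cdot10^{10}>6\cdot2^{33}.\qquad\Box$$

Since regular bounds are sufficient, the least bound that is regular for all knowledge bases with $n$ defaults satisfies the same inequalities.

The role of the value $2^{n-1}$ is now clear. For $u=2^{n-1}$, Proposition 1 gives
$$C(K)\subseteq C^{u}(K)\subseteq MP(K),$$
and Theorem 2 shows that the first inclusion can be strict. A reasoner that uses this bound is sound for the MP-closure, but not for c-inference.

## 5. The complexity of c-inference

The difference between flat knowledge bases and those with one exceptional default also appears in the complexity of inference. Following [10], we call $A\mathrel{|\!\sim}B$ *Horn* if $A$ is $\top$ or a conjunction of atoms, and $B$ is a conjunction of Horn clauses. In the *Horn case*, the query and all defaults are Horn.

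In the reductions, $L_X$ is the set of literals over a non-empty set $X$ of variables, and an *$X$-pair* is a set $\{x,\neg x\}$ with $x\in X$. We identify an assignment with its set of true literals, and a clause with its non-empty set of literals.

### 5.1. Inference over all c-representations

We start with flat knowledge bases, where Theorem 1 applies.

**Proposition 5.** *For flat $K$, deciding whether $A\mathrel{|\!\sim}B\in C(K)$ is $\Pi^p_2$-hard. In the Horn case it is coNP-complete.*

*Proof.* Let $K$ contain $\top\mathrel{|\!\sim}\neg p$ for each atom $p$. This knowledge base is flat and irredundant. By Corollary 1, $A\mathrel{|\!\sim}B\in C(K)$ if and only if $B$ holds in all inclusion-minimal models of $A$. Deciding the latter is $\Pi^p_2$-hard [8].

In the Horn case, by Theorem 1, non-membership is certified by a subset $D\subseteq K$ and a model $w$ of $A\wedge\neg B$. We must check that $\tilde D\models\tilde K$, and that $w$ is a minimal model of $A$ in the ordering of $D$. Minimality means that, for each $d\in V(w)\cap D$, no model of $A$ satisfies the materializations of $d$ and of all defaults in $D\setminus V(w)$. All these checks are polynomial for Horn formulas.

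For coNP-hardness, let $\psi$ be a CNF over $X$. We use atoms $a$, $c$ and $p_l$ ($l\in L_X$). Let $H$ be the conjunction of the clauses
$$a\wedge p_x\wedge p_{\neg x}\to\bot\quad(x\in X),\qquad\bigwedge_{l\in E}p_l\to c\quad(E\text{ a clause of }\psi).$$
Let $K$ consist of the defaults $d_l:\top\mathrel{|\!\sim}p_l\wedge H$. The worlds with $a$ false and $c$ true satisfy $H$, and they show that $K$ is flat and irredundant.

Every model of $a$ violates a default from each $X$-pair. The minimal models of $a$ are therefore the models of $a\wedge H$ in which $\{l:p_l\text{ is false}\}$ is an assignment $\alpha$. Such a world can falsify $c$ if and only if $\alpha$ satisfies $\psi$. By Corollary 1, $a\mathrel{|\!\sim}c\in C(K)$ if and only if $\psi$ is unsatisfiable. $\Box$

With one exceptional default, the threshold mechanism of Section 4.1 yields a further quantifier.

**Proposition 6.** *In the Horn case, deciding whether $A\mathrel{|\!\sim}B\in C(K)$ is $\Pi^p_2$-hard, even when $K$ has exactly one exceptional default.*

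*Proof.* Let $\psi$ be a CNF over disjoint sets $X$ and $Y$, with $|X|=h$ and $|Y|=k$. Deciding whether $\exists X\forall Y\neg\psi$ is true is $\Sigma^p_2$-complete. We use atoms $g,a,c$ and $p_l$, for $l\in L_X\cup L_Y$. Let $H$ be the conjunction of the Horn clauses
$$\begin{array}{ll}
a\wedge p_x\wedge p_{\neg x}\to\bot&(x\in X),\\
g\wedge p_y\wedge p_{\neg y}\to a&(y\in Y),\\
g\wedge c\wedge p_l\to a&(l\in L_Y),\\
a\wedge c\wedge p_y\wedge p_{\neg y}\to\bot&(y\in Y),\\
a\wedge c\wedge\bigwedge_{l\in E}p_l\to\bot&(E\text{ a clause of }\psi).
\end{array}$$
Let $K$ consist of the defaults $d_l:\top\mathrel{|\!\sim}p_l\wedge H$ and $d_z:g\mathrel{|\!\sim}c$. The query is $Q=g\wedge a\mathrel{|\!\sim}c$.

Let $w$ be a model of $g$, and let $S=\{l:d_l\in V(w)\}$. Then:

- (a) if $w\models a$, then $S$ meets every $X$-pair;
- (b) if $w\models\neg a$, then $S$ meets every $Y$-pair, and if moreover $w\models c$, then $S\supseteq L_Y$;
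- (c) if $w\models a\wedge c$, then $S$ meets every $Y$-pair and every clause of $\psi$.

These follow from the clauses of $H$ when $w\models H$. They are trivial otherwise, because $w$ then violates every $d_l$.

For $U\subseteq\{g,a,c\}$, let $[U;S]$ be the world in which exactly the atoms of $U$ are true among $g,a,c$, and $p_l$ is false exactly for $l\in S$. If $g\in U$ and $S$ satisfies the conditions that (a)–(c) impose for $U$, then $[U;S]$ satisfies $H$. It then violates $d_l$ exactly for $l\in S$.

The world $[\emptyset;\emptyset]$ shows that all the $d_l$ have rank $0$. By (a) and (b), $d_z$ has rank $1$. We prove that $Q\notin C(K)$ if and only if $\exists X\forall Y\neg\psi$ is true. We index impacts by the literals and by $z$.

$(\Rightarrow)$ Let a c-representation $\eta$ refute $Q$. There is a model $w$ of $g\wedge a\wedge\neg c$ with $\kappa_\eta(w)\le\kappa_\eta(g\wedge a\wedge c)$. By (a), there is an assignment $\alpha$ to $X$ such that $\kappa_\eta(w)\ge\eta_z+\eta(\alpha)$.

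Let $v$ be a model of $g\wedge c$ with least $\kappa_\eta$. Since $\eta$ accepts $d_z$, we have $\kappa_\eta(v)<\kappa_\eta(w)\le\kappa_\eta(g\wedge a\wedge c)$. So $v\models\neg a$, and (b) gives $\kappa_\eta(v)\ge\eta(L_Y)$.

Let $\gamma$ be any assignment to $Y$. The world $[\{g\};L_Y\setminus\gamma]$ violates $d_z$, and so
$$\eta(L_Y)\le\kappa_\eta(v)<\eta_z+\eta(L_Y\setminus\gamma).$$
Thus $\eta(\gamma)<\eta_z$. If $\alpha\cup\gamma$ satisfied $\psi$, the world $[\{g,a,c\};\alpha\cup\gamma]$ would have rank $\eta(\alpha)+\eta(\gamma)<\kappa_\eta(w)$. This contradicts the choice of $w$. Hence $\alpha$ witnesses $\exists X\forall Y\neg\psi$.

$(\Leftarrow)$ Let $\alpha$ be a witness. Give impact $1$ to the literals in $L_Y$, impact $k+1$ to $z$ and to the literals in $\alpha$, and impact $2k+2$ to the other literals in $L_X$.

Every $d_l$ is accepted, since its impact is positive. The default $d_z$ is verified by $[\{g,c\};L_Y]$, which has rank $2k$. By (a) and (b), every world violating $d_z$ has rank at least $(k+1)+k$. So $\eta$ is a c-representation.

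The world $[\{g,a\};\alpha]$ has rank $(h+1)(k+1)$. Consider any model of $g\wedge a\wedge c$, with its set $S$.

- If $S$ contains a literal of $L_X\setminus\alpha$, then $\eta(S)\ge(h+1)(k+1)$ by (a).
- Otherwise $S\cap L_X=\alpha$. By (c), $S\cap L_Y$ meets every $Y$-pair. It cannot be an assignment, since $S$ would then satisfy $\psi$. So it has at least $k+1$ elements, and again $\eta(S)\ge(h+1)(k+1)$.

Hence $\eta$ refutes $Q$. $\Box$

**Theorem 3 (Complexity of c-inference).** *Skeptical c-inference is $\Pi^p_2$-complete. It remains so for flat knowledge bases, and in the Horn case with one exceptional default. In the flat Horn case it is coNP-complete.*

*Proof.* By Propositions 5 and 6, only membership in $\Pi^p_2$ is left. To show that $A\mathrel{|\!\sim}B\notin C(K)$, guess a vector $\eta$ with impacts at most $n^{n/2}$. This loses nothing by Proposition 4, and takes polynomially many bits. Guess also a model $w$ of $A\wedge\neg B$ and, for each $d\in K$, a world $v_d$ verifying $d$.

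It remains to check that every world violating $d$ has rank above $\kappa_\eta(v_d)$, for each $d$, and that every model of $A\wedge B$ has rank at least $\kappa_\eta(w)$. This is a coNP test. $\Box$

### 5.2. Inference over minimal c-representations

A c-representation $\eta$ is *cw-minimal* (componentwise minimal) if there is no c-representation $\xi\ne\eta$ with $\xi\le\eta$ in every component. Skeptical inference over these c-representations is studied in [2, 3]. We first bound their size, by a standard argument from integer programming [23].

**Lemma 3.** *The impacts of a cw-minimal c-representation are at most $(n+1)n^{n/2}$.*

*Proof.* Consider the polyhedron $P_\eta$ of Proposition 4. Its vertices have entries at most $n^{n/2}$. By Cramer's rule and Hadamard's inequality, its extreme rays are generated by non-zero integer vectors with entries at most $n^{n/2}$. These vectors are non-negative, since $P_\eta$ lies in the non-negative orthant.

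By the theorems of Minkowski and Carathéodory, $\eta=\xi+\sum_r\theta_r\rho_r$. Here $\xi$ is a convex combination of vertices, the sum involves at most $n$ such generators $\rho_r$, and $\theta_r\ge0$. If some $\theta_r\ge1$, then $\eta-\rho_r$ is an integer point of $P_\eta$, and hence a c-representation below $\eta$. So all $\theta_r<1$, and the bound follows. $\Box$

**Theorem 4 (Complexity of minimal c-inference).** *Deciding whether a conditional is accepted by all cw-minimal c-representations is $\Pi^p_3$-complete. It is hard already for knowledge bases with two exceptional defaults.*

*Proof.* For membership, guess a vector within the bound of Lemma 3. Then use a $\Sigma^p_2$ oracle to check that it is a c-representation, that it refutes the query, and that no c-representation lies strictly below it.

For hardness, we use the saturation technique of Eiter and Gottlob [9]. Let $\Phi=\exists X\forall Y\exists Z\,\varphi$, and let $L=L_X\cup L_Y$. A pair $(\alpha,\gamma)$ of assignments to $X$ and $Y$ is *good* if it extends to a model of $\varphi$.

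Let $J=L\cup\{r,t,z,z'\}$. The atoms are the variables in $Z$ and the $p_j$, for $j\in J$. For $S\subseteq J$, let $\pi_S$ state that $\{j:p_j\text{ is false}\}=S$. Let $H$ state that $\{j:p_j\text{ is false}\}$ is one of the following sets:

1. $\emptyset$, $\{r\}$, an $X$-pair or a $Y$-pair;
2. $\{t\}\cup(L\setminus(\alpha\cup\gamma))$, where $\alpha$, $\gamma$ and the current values of $Z$ satisfy $\varphi$;
3. $\{t,r\}$, $\{z,t,r\}$, or $\{z,r,l\}$ with $l\in L_Y$;
4. $L_Y$, $\{z'\}\cup L_Y$, or $\{z',t\}\cup(L_Y\setminus\{y,\neg y\})$ with $y\in Y$;
5. $\{z,r\}\cup L_Y$ or $\{t,r\}\cup L_Y$.

The formula $H$ has polynomial size. Indeed, item 2 says that $p_t$ is false, that $p_r,p_z,p_{z'}$ are true, that $p_{\neg v}\leftrightarrow\neg p_v$ for all $v\in X\cup Y$, and that $\varphi$ holds with each such $v$ replaced by $p_v$.

Let $T_z=\{t,r\}$, $T_{z'}=L_Y$, and $T_j=\emptyset$ for all other $j$. Let $K$ consist of the defaults
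$$d_j:\quad\pi_{T_j}\vee\neg p_j\vee\neg H\ \mathrel{|\!\sim}\ p_j\wedge H\qquad(j\in J).$$
A model of $H$ violates $d_j$ if and only if it falsifies $p_j$, and any other world violates all defaults. The worlds verifying $d_j$ are the models of $\pi_{T_j}$. So $d_z$ and $d_{z'}$ have rank $1$, and the other defaults have rank $0$.

Consequently, $\eta$ is a c-representation if and only if $\eta(T_j)<\eta(S)$ whenever $S$ is a listed set and $j\in S$. After dropping the implied inequalities, we are left with:

- (C1) $\eta_r,\eta_z,\eta_{z'}\ge1$, and $\eta_v+\eta_{\neg v}\ge1$ for all $v\in X\cup Y$;
- (C2) $\eta_t+\eta(L\setminus(\alpha\cup\gamma))\ge1$ for all good $(\alpha,\gamma)$;
- (C3) $\eta_t<\eta_z+\eta_l$ for all $l\in L_Y$;
- (C4) $\eta_y+\eta_{\neg y}<\eta_{z'}+\eta_t$ for all $y\in Y$.

The query is
$$Q=\ \pi_{\{z,r\}\cup L_Y}\vee\pi_{\{t,r\}\cup L_Y}\ \mathrel{|\!\sim}\ p_z,$$
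and it is refuted if and only if $\eta_z\le\eta_t$.

For an assignment $\alpha$ to $X$, let $\eta^\alpha$ have value $1$ on $\alpha\cup L_Y\cup\{r,t,z\}$, value $2$ on $z'$, and value $0$ elsewhere. It satisfies (C1)–(C4) and refutes $Q$.

We first show that every cw-minimal $\eta$ refuting $Q$ is some $\eta^\alpha$. By (C1), $\eta$ is positive on some assignment $\alpha$ to $X$. By (C3) and $\eta_z\le\eta_t$, it is positive on $L_Y$.

Suppose that $\eta_z\ge2$, so that $\eta_t\ge2$. Take any assignment $\gamma$ to $Y$. The vector with value $1$ on $\alpha\cup\gamma\cup\{r,t,z'\}$, value $2$ on $z$, and value $0$ elsewhere satisfies (C1)–(C4). It lies strictly below $\eta$, a contradiction.

So $\eta_z=1$. Then (C3) gives $\eta_l\ge\eta_t\ge1$ on $L_Y$, and (C4) gives $\eta_{z'}\ge2$. Hence $\eta\ge\eta^\alpha$, and equality holds by minimality.

Next we show that $\eta^\alpha$ is cw-minimal if and only if $(\alpha,\gamma)$ is good for all $\gamma$. Let $\xi\le\eta^\alpha$ be a c-representation. By (C1), it agrees with $\eta^\alpha$ on $L_X\cup\{r,z\}$.

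- If $\xi_t=1$, then (C3) and (C4) force $\xi=\eta^\alpha$.
- If $\xi_t=0$, then (C1) and (C4) give $\xi_y+\xi_{\neg y}=1$ for all $y$. So the support of $\xi$ in $L$ is $\alpha\cup\gamma$ for some assignment $\gamma$. By (C2), $(\alpha,\gamma)$ is not good.

Conversely, let $(\alpha,\gamma)$ not be good. Obtain $\xi$ from $\eta^\alpha$ by setting the entries in $\{t\}\cup(L_Y\setminus\gamma)$ to $0$. Conditions (C1), (C3) and (C4) hold. Condition (C2) holds because every good pair differs from $(\alpha,\gamma)$, and thus omits a literal of $\alpha\cup\gamma$. So $\eta^\alpha$ is not cw-minimal.

Therefore some cw-minimal c-representation refutes $Q$ if and only if $\Phi$ is true. $\Box$

## 6. Comparison with related approaches

### 6.1. Relations with earlier bounds and with System W

The closest earlier work is that of Beierle and Kutsch [4] and of Komo and Beierle [16, 17]. It provides the notions of sufficient and regular bound, linear sufficient bounds for special knowledge bases, and the general lower bound $2^{n-1}$. Theorem 1 gives a linear bound for all flat knowledge bases. Theorem 2 raises the general lower bound from $2^{n-1}$ to $2^{\frac n2\log_2 n-O(n)}$, and matches it.

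Komo and Beierle [17] introduced System W after their study of these bounds, and proved that it strictly extends c-inference. Its ordering is the one used by Giordano and Gliozzi [11], and goes back, for a given stratification, to Brewka's preferred subtheories [6]. The flat example that separates the two relations in [17] is $K=\{a\mathrel{|\!\sim}b,\ a\mathrel{|\!\sim}b\wedge c\}$, whose first default is redundant. Theorem 1 shows that redundancy is the only cause of such a separation in the flat case.

### 6.2. Relations with threshold functions

That threshold functions admit integer weights of size $n^{O(n)}$ is classical [21]. Håstad [13] proved a matching lower bound when the number of variables is a power of two, and Alon and Vũ [1] extended it to all numbers of variables. The priority on Fourier coefficients and the averaging step in Lemma 2 are Håstad's ideas. We use the numerical order on an initial segment of the integers, which treats all $m$ at once and gives an explicit constant.

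The link with c-inference is Proposition 2. Impacts are not subject to arbitrary linear constraints: those imposed by the knowledge base alone can always be met by doubling, and so can those imposed by a query outside the MP-closure. Proposition 2 shows that the remaining case is expressive enough to require the largest weights possible, up to a factor $2^{O(n)}$.

### 6.3. Relations with the complexity of other approaches

Eiter and Lukasiewicz [10] classified the complexity of the main earlier semantics for conditional knowledge bases. In particular, they showed that the lexicographic closure is $\mathrm{P}^{\mathrm{NP}}$-complete, also in the Horn case. Inclusion-based inference from a stratified Horn base is in coNP [7], and ranks are computable in polynomial time for Horn defaults. So the MP-closure is in coNP in the Horn case.

By Theorem 3, c-inference is harder than both in the Horn case, unless the polynomial hierarchy collapses, although it draws fewer conclusions than either. By Theorem 4, and under the same assumption, restricting attention to cw-minimal c-representations makes inference harder still.

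## 7. Conclusions

We have determined how large the impacts of c-representations must be in order to capture skeptical c-inference. The MP-closure separates the easy cases from the hard ones. Queries outside it are refuted with impacts at most $2^{n-1}$, and flat knowledge bases reduce entirely to MP-closures of subbases. Inside the MP-closure, a single exceptional default can force impacts of $\frac n2\log_2n-O(n)$ bits, and $\frac n2\log_2n+1$ bits always suffice. The same default raises the complexity of the Horn case from coNP to $\Pi^p_2$.

Some finer questions remain. Our bounds on $\beta(n)$ differ by a factor $2^{O(n)}$, and we do not claim that $34$ is the least $n$ for which $2^{n-1}$ fails. We have not treated Horn defaults whose consequents are single literals, nor the other notions of minimality considered in [3].
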